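# Lewy's theorem for pluriharmonic maps into curved targets and for maps with balanced Hessians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhong and Wang proved that a locally injective pluriharmonic map from a domain in $\mathbb C^n$ to $\mathbb C^n$ has nonvanishing Jacobian. We extend this to pluriharmonic maps from an almost complex manifold to any Riemannian manifold of the same dimension with a $C^{1,1}$ metric. The result fails for $C^{1,\alpha}$ metrics with $\alpha<1$. It is a special case of a theorem valid in every real dimension: if the positive and negative eigenvalues of the Hessians of a map are pairwise comparable, then the map is a submersion wherever it is a topological submersion. In equal dimensions we also obtain explicit lower bounds for the differential. For Euclidean pluriharmonic maps these bounds do not depend on the dimension.

## 1. Introduction

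### Known results

Lewy [11] proved that an injective harmonic map between plane domains has nonvanishing Jacobian. In real dimension two, the theorem also holds for curved targets and for variable coefficients, with a priori estimates in many cases. See Heinz [5], Schoen–Yau [15], Schulz [16], Martin [13] and Alessandrini–Nesi [1].

For harmonic maps in dimension at least three the theorem is false (Wood [17]). In dimension three it holds for harmonic gradients (Lewy [12]) and for quasiregular harmonic maps (Kalaj–Zhu [9]).

Hengartner asked whether it holds for pluriharmonic maps $\Omega\subset\mathbb C^n\to\mathbb C^n$ [3, Problem 3.10(a)]. The case $n=2$ was stated by Naser [14] and proved by Kalaj [7]. The best results known to me are the following.

* Zhong and Wang [18] answered Hengartner's question affirmatively for every $n$.
* Kalaj and Zhong [8] showed that a pluriharmonic map $\Omega\subset\mathbb C^n\to\mathbb R^m$ has rank $m$ wherever it is a topological submersion. They also proved a global Kneser theorem for Euclidean targets.

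Both local results are qualitative. Their proofs write a linear projection of the map as the real part of a holomorphic function, and apply A'Campo's theorem to its Milnor fibration. This uses both the flatness of the target and the integrability of the complex structure on the source. We remove both assumptions.

### New results

For a quadratic form $Q$ on Euclidean $\mathbb R^d$, let $\lambda_1(Q)\ge\dots\ge\lambda_d(Q)$ be its eigenvalues, and put $\lambda_j^+=\max(\lambda_j,0)$. Given $K\ge1$ and $b\ge0$, call $Q$ **$(K,b)$-balanced** if for every $j$
$$
\lambda_j^+(Q)\le K\lambda_j^+(-Q)+b,\qquad \lambda_j^+(-Q)\le K\lambda_j^+(Q)+b. \tag{B$_j$}
$$

Throughout, $M$ and $N$ are smooth manifolds of dimensions $d\ge m\ge1$, and $N$ carries an affine connection with **locally Lipschitz** Christoffel symbols $\Gamma$. An example is the Levi-Civita connection of a $C^{1,1}$ Riemannian or pseudo-Riemannian metric. For a $C^2$ map $F:M\to N$ put, in local coordinates,
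$$
H_x(X)=D^2F_x(X,X)+\Gamma_{F(x)}(dF_xX,dF_xX)\in\mathbb R^m .
$$
Call $F$ **balanced** if near each point there are coordinates and constants $K,C$ such that $\xi\cdot H_x$ is $(K,\,C|dF_x^T\xi|)$-balanced for all $x$ and all $\xi\in\mathbb R^m$.

Call $F$ a **topological submersion at $p$** if there is a continuous map $G$ from a neighbourhood of $p$ to $\mathbb R^{d-m}$ such that $(F,G)$ is injective on that neighbourhood. For $m=d$ this means that $F$ is injective near $p$.

**Theorem 1.** *A balanced map $F:M\to N$ is a topological submersion at $p$ if and only if $dF_p$ is surjective. In particular, a locally injective balanced map between manifolds of equal dimension is a local diffeomorphism.*

Let $J$ be an almost complex structure on $M$, and fix a connection on $M$. We only need the coefficients of both to be locally bounded. A $C^2$ map $F:M\to N$ is **pluriharmonic** if
$$
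\nabla dF(X,X)+\nabla dF(JX,JX)=0\qquad\text{for all }X\in TM. \tag{1}
$$
On a complex manifold, with the flat connection of a holomorphic chart, this is the usual equation
$$
F^\alpha_{z_j\bar z_k}+\Gamma^\alpha_{\beta\gamma}(F)\,F^\beta_{z_j}F^\gamma_{\bar z_k}=0,
$$
where $\Gamma$ is symmetrized in its lower indices.

**Corollary 2.** *A pluriharmonic map from an almost complex manifold to $N$ is a submersion wherever it is a topological submersion. If the dimensions are equal, it is injective near $p$ if and only if its Jacobian at $p$ is nonzero.*

No curvature condition or analyticity is assumed. The case $M\subset\mathbb C^n$, $N=\mathbb R^m$ gives the two local theorems of [18] and [8] quoted above.

Theorem 1 also applies where there is no complex structure, including in odd dimensions. A submanifold of Euclidean space is *austere* [4] if the spectrum of each of its shape operators is symmetric about $0$, counting multiplicities.

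**Corollary 3.** *If a smooth austere submanifold of $\mathbb R^d\times\mathbb R^\nu$ is the graph of a continuous map on an open subset of $\mathbb R^d$, then that map is smooth.*

In equal dimensions, Theorem 1 has a quantitative form. Let $B$ be the open unit ball of $\mathbb R^d$. After choosing coordinates and dilating the source, we may assume near any given point that the point is $0$, that $F$ is $C^2$ near $\overline B$, and that for some $K,L\ge1$ and all $x,y\in\overline B$, $\xi\in\mathbb R^m$,
$$
\begin{gathered}
\|dF_x\|\le L,\qquad \|\Gamma_{F(x)}\|\le L,\qquad \|\Gamma_{F(x)}-\Gamma_{F(y)}\|\le L|F(x)-F(y)|,\\
\xi\cdot H_x\ \text{ is }\ (K,\,L|dF_x^T\xi|)\text{-balanced}.
\end{gathered}\tag{2}
$$
Put
$$
\Lambda=5(K+5)^{2d},\qquad \delta=\frac1{13L^3\Lambda}. \tag{3}
$$

**Theorem 4.** *Suppose that $m=d$, that (2) holds, and that $F$ is injective on $\overline B$. Then for every unit vector $X$,*
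$$
|dF_0X|\ \ge\ \frac12\min\left\{\frac{|F(x)-F(y)|}{|x-y|}:\ x,y\in\overline B,\ |x-y|=\delta\right\}.
$$

In the setting of Hengartner's question, the constants can be made absolute.

**Theorem 5.** *Let $\Omega\subset\mathbb C^n$ be a bounded domain. Let $F:\overline\Omega\to\mathbb C^n$ be continuous, and pluriharmonic and injective in $\Omega$. Suppose that $\mu>0$, $\sigma\ge0$ and*
$$
|F(z)-F(w)|\ge\mu\,(|z-w|-\sigma)\qquad(z\in\partial\Omega,\ w\in\overline\Omega). \tag{4}
$$
*Then for every $p\in\Omega$ and every unit vector $X$,*
$$
|dF_pX|\ge\mu\left(1-\frac{\sigma}{\operatorname{dist}(p,\partial\Omega)}\right).
$$
*In particular, if $\Omega$ is the unit ball then, without assuming (4),*
$$
|dF_0X|\ge\tfrac13\min\bigl\{|F(z)-F(w)|:\ |z|=1,\ |w|\le1,\ |z-w|\ge\tfrac12\bigr\}. \tag{5}
$$

Section 7 shows that the hypotheses are sharp in several respects. To my knowledge these results are new for $d\ge3$. For $d=2$, being balanced amounts to uniform ellipticity, and I claim no novelty there. I do not generalize the homology-manifold criterion for a single level set in [18], or the global theorem of [8].

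### Method

We study the function $|F(x)-F(y)|$ on $M\times M$. After a suitable barrier is subtracted, its critical points have Morse index greater than $d-m$. For $m=d$ this is a minimum principle. For $m<d$ we combine it with a Morse-theoretic deformation.

Doubling the variables, with a barrier that is strongly curved in $x-y$, is an idea from the regularity method of Ishii and Lions [6]. The use of index bounds to control topology follows Andreotti and Frankel [2]. The comparison argument in Section 6 is the elementary smooth case of the comparison principle for the homogeneous complex Monge–Ampère equation; see [10].

The *index* of a quadratic form is its number of negative eigenvalues. The index of a critical point, possibly degenerate, is the index of its Hessian.

## 2. Balanced forms

**Lemma 6.** *Let $J$ be an invertible linear map of $\mathbb R^d$, and suppose $|Q(X)+Q(JX)|\le b|X|^2$ for all $X$. Then $Q$ is $(K,b)$-balanced with $K=\max(1,\|J\|^2)$.*

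*Proof.* Suppose $\lambda=\lambda_j(Q)>b$. There is a $j$-dimensional subspace on which $Q(X)\ge\lambda|X|^2$. On it,
$$
-Q(JX)\ge(\lambda-b)|X|^2\ge K^{-1}(\lambda-b)|JX|^2 .
$$
By the min–max principle, $\lambda_j(-Q)\ge(\lambda-b)/K$. The same argument applies to $-Q$. ∎

*Proof of Corollaries 2 and 3 from Theorem 1.* In coordinates,
$$
\nabla dF(X,X)=H_x(X)-dF_x\bigl(\Gamma^M_x(X,X)\bigr),
$$
where $\Gamma^M$ denotes the Christoffel symbols of $M$. So (1) gives, locally,
$$
|\xi\cdot H_x(X)+\xi\cdot H_x(JX)|\le C\,|dF_x^T\xi|\,|X|^2. \tag{6}
$$
By Lemma 6, pluriharmonic maps are balanced. This proves Corollary 2.

For Corollary 3, let $F$ be the projection of the submanifold $M$ to $\mathbb R^d$, and use the induced metric on $M$. Then $\xi\cdot\nabla dF$ is the second fundamental form of $M$ paired with the normal component of $(\xi,0)$. Its spectrum is symmetric, so some isometry $J=J(x,\xi)$ of $T_xM$ carries it to its negative. These isometries are locally uniformly bounded in coordinates, and (6) holds again. Thus $F$ is balanced and injective, hence a diffeomorphism onto its image. ∎

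The next lemma is the only place in the proof of Theorem 1 where the inequalities (B$_j$) are used. It needs no bound on the two forms and no relation between them.

**Lemma 7.** *Let $Q_1,Q_2$ be $(K,1)$-balanced forms on $\mathbb R^d$, and let $\Lambda$ be as in (3). Then the form*
$$
\mathcal B(X,Y)=Q_1(X)-Q_2(Y)+|X|^2+|Y|^2-\Lambda|X-Y|^2
$$
*on $\mathbb R^{2d}$ has index at least $d$.*

*Proof.* Put $R=K+5$. The two forms have $2d$ eigenvalues in total. So one of the $2d+1$ intervals $(R^i,R^{i+1}]$, $0\le i\le2d$, contains the absolute value of none of them. Call this interval $(a,Ra]$. Then $1\le a\le R^{2d}$.

If $\lambda_j(Q_1)>a$, then $\lambda_j(Q_1)>Ra\ge Ka+1$, and (B$_j$) gives $\lambda_j(-Q_1)>a$. The converse holds by symmetry. Hence, for some $r_1$, the form $Q_1$ has exactly $r_1$ eigenvalues above $Ra$, exactly $r_1$ below $-Ra$, and all others in $[-a,a]$. The same holds for $Q_2$ with some $r_2$.

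The substitution $(Q_1,Q_2,X,Y)\mapsto(-Q_2,-Q_1,Y,X)$ preserves $\mathcal B$ and exchanges $r_1$ and $r_2$. We may therefore assume $r_1\le r_2$.

Choose a subspace $V_1$ of dimension $d-r_1$ on which $Q_1(X)\le a|X|^2$. Choose a subspace $V_2$ of dimension $r_2$ on which $Q_2(Y)\ge Ra|Y|^2$. Using $|X|^2\le2|X-Y|^2+2|Y|^2$, we have on $V_1\times V_2$
$$
\begin{aligned}
\mathcal B(X,Y)&\le 2a|X|^2-(R-1)a|Y|^2-\Lambda|X-Y|^2\\
&\le-(\Lambda-4a)|X-Y|^2-(R-5)a|Y|^2 .
\end{aligned}
$$
The right side is negative definite, and $\dim(V_1\times V_2)=d-r_1+r_2\ge d$. ∎

## 3. The index estimate

In Sections 3–5 we assume (2) and (3). For $x,y\in\overline B$ write
$$
\rho(x,y)=|F(x)-F(y)|,\qquad s(x,y)=|x-y| .
$$
For a function $\psi(x,y)$, the expression $D^2\psi[X,Y]$ denotes its second derivative in the direction $(X,Y)\in\mathbb R^{2d}$.

A function $\psi$ that is $C^2$ near a point is a **barrier of size $e>0$** at that point if, there,
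$$
|\nabla_x\psi|\le5e,\qquad|\nabla_y\psi|\le5e,\qquad D^2\psi[X,Y]\ge e\bigl(\delta^{-1}|X-Y|^2-2|Y|^2\bigr).
$$
A nontrivial linear combination of barriers with nonnegative coefficients is a barrier. Its size is the same combination of their sizes.

**Proposition 8.** *Let $(x,y)\in B\times B$, and let $\psi$ be a barrier of size $e$ at $(x,y)$, where $0<\rho(x,y)\le e$. If $(x,y)$ is a critical point of $\rho-\psi$, then its index is at least $d-m+1$.*

*Proof.* Let $\xi=(F(x)-F(y))/\rho$. Since $d\rho=d\psi$ at $(x,y)$,
$$
|dF_x^T\xi|\le5e,\qquad |dF_y^T\xi|\le5e. \tag{7}
$$
So $Q_1=\xi\cdot H_x$ and $Q_2=\xi\cdot H_y$ are $(K,5Le)$-balanced.

Write $X'=dF_xX$ and $Y'=dF_yY$. The subspace
$$
S=\{(X,Y):X'-Y'\in\mathbb R\xi\}
$$
has dimension at least $2d-m+1$. Differentiating $\rho$ twice gives
$$
D^2\rho[X,Y]=\xi\cdot\bigl(D^2F_x(X,X)-D^2F_y(Y,Y)\bigr)+\frac{|X'-Y'|^2-(\xi\cdot(X'-Y'))^2}{\rho}. \tag{8}
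$$

Let $(X,Y)\in S$. Then the last term of (8) vanishes. Also, by (7),
$$
|X'-Y'|=|\xi\cdot(X'-Y')|\le5e(|X|+|Y|).
$$
Together with (2) and $\rho\le e$, this gives
$$
\begin{aligned}
|\Gamma_{F(x)}(X',X')-\Gamma_{F(y)}(Y',Y')|
&\le L\rho|X'|^2+L|X'-Y'|(|X'|+|Y'|)\\
&\le L^3e|X|^2+5L^2e(|X|+|Y|)^2\\
&\le 11L^3e\,(|X|^2+|Y|^2).
\end{aligned}
$$
Put $A=13L^3e$, so that $e/\delta=A\Lambda$. On $S$ we obtain
$$
D^2(\rho-\psi)[X,Y]\le Q_1(X)-Q_2(Y)+A(|X|^2+|Y|^2)-A\Lambda|X-Y|^2 .
$$
The forms $Q_1/A$ and $Q_2/A$ are $(K,1)$-balanced. By Lemma 7, the right side is negative definite on a $d$-dimensional subspace of $\mathbb R^{2d}$. That subspace meets $S$ in dimension at least $d-m+1$. ∎

Our basic barrier is
$$
\Theta(x,y)=s+\frac{s^2}{\delta}-|y|^2 .
$$
Since $s$ is convex and $\delta<10^{-3}$, it has the following properties on $\overline B\times\overline B$.

* **(Θ1)** Where $0<s<\delta$, it is a barrier of size $1$.
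* **(Θ2)** Where $s\le\delta$, we have $\Theta\le2\delta<1$.
* **(Θ3)** If $s\le\delta$ and $\Theta>0$, then $x\ne y$ and $|y|^2<2\delta$. In particular $x,y\in B$.

## 4. Equal dimensions

*Proof of Theorem 4.* Let $\varepsilon>0$ be the right side of the asserted inequality. We claim that $\rho\ge\varepsilon\Theta$ on the compact set $\{(x,y)\in\overline B\times\overline B:s\le\delta\}$.

Suppose instead that $\rho-\varepsilon\Theta$ has a negative minimum on this set, at $(x,y)$. Where $s=\delta$ we have $\rho\ge2\varepsilon\delta\ge\varepsilon\Theta$. Hence $s(x,y)<\delta$. Since $\Theta(x,y)>0$, property (Θ3) shows that $x\neq y$ and that $(x,y)$ is an interior point of the set.

By injectivity and (Θ2), $0<\rho<\varepsilon\Theta<\varepsilon$ at this point. So $(x,y)$ is a critical point to which Proposition 8 applies, with $\psi=\varepsilon\Theta$ and $e=\varepsilon$. Its index is at least $1$, which is impossible at a minimum. The claim follows.

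Taking $y=0$ gives $|F(x)-F(0)|\ge\varepsilon|x|$ for $|x|\le\delta$. Hence $|dF_0X|\ge\varepsilon|X|$. ∎

With the inverse function theorem, this proves Theorem 1 for $m=d$.

## 5. Topological submersions

We need a deformation lemma. Let $D^k$ be the closed unit ball of $\mathbb R^k$, where $k\ge1$.

**Lemma 9.** *Let $u,v$ be continuous functions on an open subset $O$ of a Euclidean space. Assume that:*

1. *$P=\{u\ge0,\ v\ge0\}$ is compact, and $u,v$ are $C^2$ near $P$;*
2. *for every $t\in[0,1]$, every critical point in $P$ of $(1-t)u-tv$ has index greater than $k$.*

*Let $c:D^k\to\{v>0\}$ be continuous, with $u<0$ on $c(\partial D^k)$. Then for every $\eta>0$ there is a continuous map $c':D^k\to\{v>0,\ u<\eta\}$ that agrees with $c$ on $\partial D^k$.*

*Proof.* **Step 1: smoothing.** Approximate $u,v$ by smooth functions, uniformly on $O$ and in $C^2$ on $P$. Subtract small constants to obtain smooth functions $\tilde u\le u$ and $\tilde v\le v$. By Sard's theorem, the constants can be chosen so that $0$ is a regular value of $\tilde u$ and $(0,0)$ is a regular value of $(\tilde u,\tilde v)$.

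The set $\{\tilde u\ge0,\tilde v\ge0\}$ is a compact subset of $P$. If the approximation is close enough, then $\tilde u>u-\eta$ on $O$, and $\tilde v>0$ on $c(D^k)$. Hypothesis 2 also persists. Indeed, $P\times[0,1]$ is compact, and having either nonzero gradient or Hessian of index greater than $k$ is an open condition on 2-jets.

We may thus assume that $u,v$ are smooth and have these regular values. It suffices to find $c'$ with values in $\{v>0,\ u\le0\}$.

**Step 2: a descending flow.** On $\{v>0\}$ put $f=u/v$. Choose a regular value $T>0$ of $f$ with $T>\max f\circ c$, and put
$$
\Sigma=\{v>0,\ 0\le f\le T\}\subset P .
$$
At a critical point of $f$ with value $\tau\ge0$ we have $d(u-\tau v)=0$ and $D^2f=v^{-1}D^2(u-\tau v)$. So all critical points of $f$ in $\Sigma$ have index greater than $k$.

The set $\Sigma$ need not be compact, because it can accumulate on $\{u=v=0\}$. However, the compact sets $\{0\le u\le Tv,\ 0\le v\le2r\}$ decrease to $\{u=v=0\}$ as $r\downarrow0$. So for some $r>0$ the differentials $du,dv$ are independent on $\Sigma\cap\{v\le2r\}$. Near this set choose a smooth vector field $Z_0$ with
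$$
du(Z_0)=-v,\qquad dv(Z_0)=0 .
$$
Then $df(Z_0)=-1$.

It follows that the critical points of $f$ in $\Sigma$ form a compact subset of the open set $\{0<f<T,\ v>2r\}$. Make a $C^2$-small perturbation of $f$, compactly supported in that open set, so that the critical points in $\Sigma$ become nondegenerate. There are then finitely many of them, and their indices still exceed $k$. The sets $\Sigma$, $\{f\le0\}$ and $\{f<T\}$ are unchanged.

Let $\phi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,r]$ and to $0$ on $[2r,\infty)$. Near $\Sigma$ put
$$
Z=\phi(v)Z_0-(1-\phi(v))\nabla f .
$$
Then $df(Z)<0$ at every noncritical point of $\Sigma$, and $Z=-\nabla f$ near the critical points. Also $dv(Z)=0$ where $v\le r$.

The forward trajectory of a point $q\in\Sigma$ therefore stays in the compact set $\Sigma\cap\{v\ge\min(r,v(q))\}$ until it reaches $\{f=0\}$. So either it reaches $\{f=0\}$ in finite time, transversally, or it converges to a critical point.

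**Step 3: general position.** The points of the second kind lie on the stable manifolds of the critical points. These lie in $\{f>0\}$. Their codimensions are the indices of the critical points, so they exceed $k$.

Since $f<0$ on $c(\partial D^k)$, a small perturbation of $c$, fixed on $\partial D^k$, misses these manifolds and still has values in $\{v>0,\ f<T\}$. Now move each point of the perturbed disc at which $f>0$ along its trajectory to $\{f=0\}$, and leave the other points fixed. The hitting time is continuous by transversality. This defines $c'$. ∎

*Proof of Theorem 1.* If $dF_p$ is surjective, the inverse function theorem provides a map $G$, linear in coordinates, with $(F,G)$ injective near $p$.

For the converse, it remains to treat $k=d-m\ge1$. We may assume that $p=0$, that (2) holds, that $(F,G)$ is continuous and injective on $\overline B$, and that $F(0)=0$ and $G(0)=0$. Suppose that $dF_0$ is not surjective. Then $E=\ker dF_0$ has dimension at least $k+1$.

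Put $g(x,y)=G(x)-G(y)$. By injectivity and compactness, there is $\varepsilon>0$ such that
$$
\rho>\varepsilon\quad\text{on }\{(x,y)\in\overline B\times\overline B:\ s=\delta,\ g=0\}. \tag{9}
$$

**Step 1: a disc.** Let
$$
\mathcal C=\{x:\ 0<|x|<\delta,\ |F(x)|<\varepsilon|x|\}.
$$
This set contains all sufficiently small nonzero vectors that make a sufficiently small angle with $E$. In particular, it contains a punctured ball $E^*$ of $E$ centred at $0$.

By invariance of domain, $(F,G)$ maps $B$ homeomorphically onto a neighbourhood of $0$. For small $r>0$ define
$$
c_0(\zeta)=(F,G)^{-1}(0,r\zeta),\qquad\zeta\in\partial D^k .
$$
These points are nonzero, and they tend to $0$ uniformly as $r\to0$.

Let $\pi$ be the orthogonal projection onto $E$. If $F(x)=0$ and $x\to0$, then $dF_0x=o(|x|)$, and hence $|x-\pi x|=o(|x|)$. So for small $r$, the segments from $c_0(\zeta)$ to $\pi c_0(\zeta)$ lie in $\mathcal C$ and end in $E^*$.

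The set $E^*$ is homotopy equivalent to a sphere of dimension at least $k$, so every map $\partial D^k\to E^*$ extends to $D^k$. Therefore $c_0$ extends to a continuous map $c_0:D^k\to\mathcal C$.

Put $c(\zeta)=(c_0(\zeta),0)$. Then
$$
\rho(c(\zeta))=0,\qquad g(c(\zeta))=r\zeta\qquad(\zeta\in\partial D^k). \tag{10}
$$
Since $\Theta(x,0)\ge|x|$, we have $\varepsilon\Theta-\rho>0$ on $c(D^k)$. Choose $\gamma>0$ so small that
$$
v=\varepsilon\Theta-\rho-\gamma
$$
is still positive on $c(D^k)$.

**Step 2: the function $u$.** The set
$$
\mathcal K=\{(x,y)\in\overline B\times\overline B:\ s\le\delta,\ v\ge0\}
$$
is compact. By (Θ2) and (Θ3), it lies in $B\times B$, it misses the diagonal, and $\rho<\varepsilon$ on it.

Put $\chi=1-s/\delta$. On $\mathcal K\cap\{g=0\}$ we have $\rho>0$ by injectivity, and $\chi>0$ by (9). So there is $\kappa>0$ such that
$$
\rho\chi\ge2\kappa\quad\text{on }\mathcal K\cap\{g=0\}. \tag{11}
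$$
On $O=\{(x,y)\in B\times B:0<s<\delta\}$ define
$$
u=\log\max\left(\frac{\rho\chi}{\kappa},\frac12\right).
$$
Then $P=\{u\ge0,v\ge0\}=\mathcal K\cap\{\rho\chi\ge\kappa\}$ is a compact subset of $O$. Both $u$ and $v$ are $C^2$ near $P$. By (10), $u<0$ on $c(\partial D^k)$.

**Step 3: the index hypothesis.** Let $\ell=-\log\chi$. This is a radial function of $x-y$, with gradient of length $1/(\delta-s)$. Its radial and tangential Hessian eigenvalues are $1/(\delta-s)^2$ and $1/(s(\delta-s))$. Both are at least $1/(\delta(\delta-s))$. So at each point of $O$, the function $\ell$ is a barrier of size $1/(\delta-s)\ge1$.

Let $t\in[0,1]$, and let $q\in P$ be a critical point of
$$
h=(1-t)u-tv=(1-t)(\log\rho-\ell)+t(\rho-\varepsilon\Theta)+\text{const}.
$$
Put
$$
\rho_0=\rho(q),\qquad\alpha=\frac{1-t}{\rho_0}+t,\qquad\psi=\frac{(1-t)\ell+t\varepsilon\Theta}{\alpha}.
$$
Because $D^2\log\rho\le\rho^{-1}D^2\rho$, at $q$ we have
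$$
dh=\alpha\,d(\rho-\psi),\qquad D^2h\le\alpha\,D^2(\rho-\psi).
$$
Since $\rho_0<\varepsilon$, the function $\psi$ is a barrier at $q$ of size
$$
e=\frac1\alpha\left(\frac{1-t}{\delta-s(q)}+t\varepsilon\right)\ge\frac{(1-t)+t\rho_0}{\alpha}=\rho_0 .
$$
By Proposition 8, the index of $h$ at $q$ is at least $k+1$.

**Step 4: conclusion.** Lemma 9 with $\eta=\log2$ gives a continuous map
$$
c':D^k\to\mathcal K\cap\{\rho\chi<2\kappa\}
$$
that agrees with $c$ on $\partial D^k$. By (11), $g\circ c'$ has no zero. By (10), $(g\circ c')/|g\circ c'|$ is then a retraction of $D^k$ onto $\partial D^k$. No such retraction exists, so $dF_0$ is surjective. ∎

## 6. The dimension-free estimate

This section is independent of Sections 2–5, apart from formula (8). In particular, (5) gives a short new proof of the theorem of Zhong and Wang.

*Proof of Theorem 5.* Give $\mathbb C^n\times\mathbb C^n$ the complex structure $\mathcal J(X,Y)=(iX,-iY)$. For a function $\psi$ and a vector $Z=(X,Y)$, put
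$$
\mathcal L\psi(Z)=D^2\psi[Z]+D^2\psi[\mathcal JZ].
$$

Let $\rho(z,w)=|F(z)-F(w)|$. At a point of $\Omega\times\Omega$ with $z\ne w$ we have $\rho>0$. The subspace $S\subset\mathbb R^{4n}$ on which the last term of (8) vanishes has dimension at least $2n+1$. So there is $Z\ne0$ with $Z\in S$ and $\mathcal JZ\in S$. By (8) and pluriharmonicity,
$$
\mathcal L\rho(Z)=0. \tag{12}
$$

This yields a comparison principle.

> Let $U\subset\Omega$ be open, and let $\psi$ be continuous on $\overline U\times\overline U$. Suppose that $\psi$ is $C^2$ with $\mathcal L\psi\ge0$ off the diagonal of $U\times U$. If $\psi\le\rho$ on the diagonal and on $\partial(U\times U)$, then $\psi\le\rho$ everywhere.

Indeed, otherwise for small $\eta>0$ the function $\rho-\psi-\eta(|z|^2+|w|^2)$ has an interior minimum off the diagonal. At that point $\mathcal L\rho(Z)\ge4\eta|Z|^2$ for all $Z$, contradicting (12).

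First take $U=\Omega$ and the convex function $\psi=\mu(|z-w|-\sigma)$. This shows that the inequality in (4) holds for all $z,w\in\overline\Omega$.

Next translate $p$ to $0$, and put $r=\operatorname{dist}(0,\partial\Omega)$ and $t=\sigma/r$. We may assume $t<1$. Take $U=\{|z|<r\}$ and
$$
\psi(z,w)=\mu\Bigl((1-t)|z-w|-\frac tr\,z\cdot w\Bigr),
$$
where $z\cdot w$ is the real inner product. We have $\mathcal L(z\cdot w)=0$, so $\mathcal L\psi\ge0$ off the diagonal. On the diagonal, $\psi\le0$. If $|z|=r$ or $|w|=r$, then $z\cdot w\ge r^2-r|z-w|$, and so
$$
\psi\le\mu(|z-w|-\sigma)\le\rho .
$$
Thus $\psi\le\rho$ on $U\times U$. Setting $w=0$ gives $|F(z)-F(0)|\ge\mu(1-t)|z|$, which proves the first assertion.

Finally, on the unit ball let $m_0$ be the minimum in (5). If $m_0=0$ there is nothing to prove. Otherwise, since $|z-w|\le2$, condition (4) holds with $\sigma=\frac12$ and $\mu=\frac23m_0$. This gives (5). ∎

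## 7. Sharpness

**(a) Lipschitz connections cannot be replaced by Hölder connections.** Let $q\ge3$ be odd. Give $\mathbb R^2$ the metric
$$
\varphi(v)\,du^2+dv^2,\qquad\varphi(v)=1+q^2|v|^{2-2/q},
$$
which is of class $C^{1,1-2/q}$. The harmonic map equations are
$$
\Delta u+\frac{\varphi'(v)}{\varphi(v)}\nabla u\cdot\nabla v=0,\qquad \Delta v=\tfrac12\varphi'(v)|\nabla u|^2 .
$$
The homeomorphism $x+iy\mapsto(x,y^q)$ solves them, and its Jacobian vanishes on $y=0$. Its product with the identity of $\mathbb C^{n-1}$ is pluriharmonic. So Corollary 2 fails for $C^{1,\alpha}$ metrics, for every $\alpha<1$ and in every complex dimension.

**(b) None of the independent inequalities (B$_j$) can be omitted.** Let $j_0=\lceil d/2\rceil$. The inequalities with $j>j_0$ follow from (B$_{j_0}$). Indeed, if $j>j_0$ and $\lambda_j(Q)>0$, then $\lambda_{j_0}^+(-Q)=0$, so $\lambda_j(Q)\le\lambda_{j_0}(Q)\le b$.

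For $1\le j\le j_0$, consider on $\{|x_d|<1/6\}$ the map into Euclidean space
$$
F(x)=\Bigl(x_1,\dots,x_{d-1},\ x_d^3+\sum_{i<j}x_{2i-1}x_{2i}\Bigr).
$$
It is injective, and it is singular on $x_d=0$. The Hessian of $\xi\cdot F$ has $j-1$ pairs of eigenvalues $\pm\xi_d$, the eigenvalue $6\xi_dx_d$, and otherwise zeros. So it satisfies (B$_i$) with $K=1$ and $b=0$ for every $i\ne j$.

**(c) There is no analogue for targets of larger dimension.** The harmonic map
$$
z\mapsto(\operatorname{Re}z,\operatorname{Im}z^2,\operatorname{Im}z^3)
$$
from $\mathbb C$ to $\mathbb R^3$ is injective, but it has rank one at $0$.

**(d) The constants in Theorem 5.** For $0<\tau\le1$, the map $z\mapsto\tau z$ on the unit ball satisfies (4) with $\mu=1$ and $\sigma=2(1-\tau)$. So the theorem is sharp for $\sigma=0$, and in its conclusion $\sigma$ cannot be replaced by $c\sigma$ with $c<\frac12$.

**(e) The volume of the image cannot replace the separation hypothesis in Theorem 5.** On $\{(z,w)\in\mathbb C^2:|w|<1\}$ consider the pluriharmonic maps
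$$
F_\varepsilon(z,w)=\bigl(z+\overline{zw},\ \operatorname{Re}w,\ \operatorname{Im}(z^2+\varepsilon w)\bigr)\in\mathbb C\times\mathbb R^2,\qquad 0\le\varepsilon\le1 .
$$
The functions $\zeta=z+\overline{zw}$ and $w$ are global real-analytic coordinates. With $\zeta$ and $\operatorname{Re}w$ fixed, the derivative of $z$ with respect to $\operatorname{Im}w$ is $i(\bar z+\bar wz)/(1-|w|^2)$. The derivative of the last component of $F_\varepsilon$ is therefore
$$
\varepsilon+\frac{2\bigl(|z|^2+\operatorname{Re}(\bar wz^2)\bigr)}{1-|w|^2}\ \ge\ \varepsilon+|z|^2 .
$$
Hence $F_\varepsilon$ is injective for $\varepsilon>0$. On the ball of radius $\frac12$ these maps are uniformly bounded, and the volumes of their images are bounded away from zero. Nevertheless, the Jacobian of $F_\varepsilon$ at $0$ equals $\varepsilon$.

## References

1. G. Alessandrini and V. Nesi, *Locally invertible σ-harmonic mappings*, Rend. Mat. Appl. (7) (2018); arXiv:1810.03003.
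2. A. Andreotti and T. Frankel, *The Lefschetz theorem on hyperplane sections*, Ann. of Math. 69 (1959), 713–717.
3. D. Bshouty and A. Lyzzaik, *Problems and conjectures in planar harmonic mappings*, J. Analysis 18 (2010), 69–81.
4. R. Harvey and H. B. Lawson, *Calibrated geometries*, Acta Math. 148 (1982), 47–157.
5. E. Heinz, *On certain nonlinear elliptic differential equations and univalent mappings*, J. Analyse Math. 5 (1956/57), 197–272.
6. H. Ishii and P.-L. Lions, *Viscosity solutions of fully nonlinear second-order elliptic partial differential equations*, J. Differential Equations 83 (1990), 26–78.
7. D. Kalaj, *A Lewy-type theorem for pluriharmonic mappings in $\mathbb C^2$ and bi-Lipschitz quasiconformal harmonic maps*, arXiv:2608.11948v2 (2026).
8. D. Kalaj and D. Zhong, *Local and global invertibility of pluriharmonic mappings*, arXiv:2608.11948, later version (2026).
9. D. Kalaj and J.-F. Zhu, *A Lewy theorem for harmonic quasiregular mappings in three-space*, arXiv:2607.04720 (2026).
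10. M. Klimek, *Pluripotential Theory*, Oxford University Press, 1991.
11. H. Lewy, *On the non-vanishing of the Jacobian in certain one-to-one mappings*, Bull. Amer. Math. Soc. 42 (1936), 689–692.
12. H. Lewy, *On the non-vanishing of the jacobian of a homeomorphism by harmonic gradients*, Ann. of Math. 88 (1968), 518–529.
13. G. J. Martin, *Harmonic degree 1 maps are diffeomorphisms: Lewy's theorem for curved metrics*, Trans. Amer. Math. Soc. 368 (2016), 647–658.
14. M. Naser, *A generalization of a theorem of Lewy on harmonic mappings* (1973), as cited in [8] and [18].
15. R. Schoen and S.-T. Yau, *On univalent harmonic maps between surfaces*, Invent. Math. 44 (1978), 265–278.
16. F. Schulz, *Univalent solutions of elliptic systems of Heinz–Lewy type*, Ann. Inst. H. Poincaré Anal. Non Linéaire 6 (1989), 347–361.
17. J. C. Wood, *Lewy's theorem fails in higher dimensions*, Math. Scand. 69 (1991), 166.
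18. D. Zhong and Z.-G. Wang, *An all-dimensional Lewy theorem for pluriharmonic mappings via Milnor monodromy*, arXiv:2609.31212 (2026).
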